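\documentclass[leqno,12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{{\mathbf R^n}}
\newcommand{\ev}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Fh}{{\mathcal F_h}}

\begin{document}

\title[Solvability of a convolution inequality]{Necessary and sufficient
conditions for a convolution inequality, with applications to
Navier-Stokes majorization spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q30, 42B37; Secondary 39B72, 42A85, 60J80}

\begin{abstract}
Orum and Ossiander proved that $h*h\le B|\xi|^\theta h$ has no positive
solution on $\Rn$ when $\theta\ge n/2$. We determine when $h*h\le Bwh$ has a
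positive solution, and which functions lie below one. For a class of weights
containing all nondecreasing functions of $|\xi|$, a solution exists if and
only if $1/w$ is square integrable near the origin. For a subclass containing
all powers, an even function $g\ge0$ lies below a solution if and only if it
satisfies the Hardy inequality $\|g*\psi\|_2\le C\|w\psi\|_2$. For arbitrary
locally bounded weights, the least admissible $B$ is given exactly by an
entropy formula. As an application, the real elements of every Navier-Stokes
majorization space of exponent one belong to $BMO^{-1}$, while the complex
elements need not.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the inequality
\begin{equation}\label{eq:main}
h*h(\xi)\le B\,w(\xi)\,h(\xi)\quad\text{for a.e.\ }\xi\in\Rn,
\qquad n\ge1,\quad B>0 .
\end{equation}
A \emph{weight} $w$ is a locally bounded measurable function
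$\Rn\to[0,\infty)$ that is positive a.e. A \emph{majorizing kernel} for $w$
is a measurable solution of \eqref{eq:main} with $0<h<\infty$ a.e. Kernels
for $w=|\xi|^\theta$, $\theta\ge0$, underlie the stochastic cascade approach
to the Navier-Stokes equations, and the main theorem of Orum and Ossiander
\cite{OO} states that they exist only if $\theta<n/2$. We replace this
restriction by three necessary and sufficient conditions.

The first is an integral test. Suppose that $w$ is even and that, for some
$K,\lambda>0$,
\begin{equation}\label{eq:A}
w(\xi-\eta)\le K\bigl(w(\lambda\xi)+w(\lambda\eta)\bigr),
\qquad \xi,\eta\in\Rn .
\end{equation}
This holds with $\lambda=2$ for every even weight with convex sublevel sets,
in particular for every nondecreasing function of $|\xi|$. It holds with
$\lambda=1$ for every positive power of an even subadditive weight.

\begin{theorem}\label{th:test}
An even weight satisfying \eqref{eq:A} admits a majorizing kernel if and only
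if
\begin{equation}\label{eq:test}
\int_{|\xi|<1}\frac{d\xi}{w(\xi)^2}<\infty .
\end{equation}
In that case $(1+|\xi|)^{-n-1}/w(\xi)$ is a majorizing kernel.
\end{theorem}

For $w=|\xi|^\theta$ this gives the theorem of \cite{OO}. At the critical
power it shows, for instance, that $|\xi|^{n/2}\log^\gamma(e+1/|\xi|)$ admits
a kernel exactly when $\gamma>1/2$.

In applications one needs a kernel that dominates a prescribed function. For
measurable $g:\Rn\to[0,\infty)$ we therefore put, with
$\inf\emptyset=\infty$,
\[
\beta_w(g)=\inf\{B>0:\ \text{some majorizing kernel $h\ge g$ satisfies
\eqref{eq:main}}\}.
\]
Let $N_w(g)\in[0,\infty]$ be the least constant in the Hardy inequality
\begin{equation}\label{eq:hardy}
\|g*\psi\|_2\le N_w(g)\,\|w\psi\|_2,\qquad \psi\ge0 .
\end{equation}
We call a weight \emph{regular} with constant $K\ge1$ if it is even, its
sublevel sets are convex, and $w(2\xi)\le Kw(\xi)$. The power $|\xi|^\theta$
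is regular with $K=2^\theta$.

\begin{theorem}\label{th:char}
Let $w$ be regular with constant $K$, and let $g\ge0$ be even and not a.e.\
zero. Then
\[
(2K)^{-1}N_w(g)\le\beta_w(g)\le 2^{n+4}K^2N_w(g).
\]
In particular, $g$ lies below a majorizing kernel if and only if
$N_w(g)<\infty$.
\end{theorem}

Thus the threshold $\theta=n/2$ is the exponent at which Hardy's inequality
ceases to hold. Since $|\hat f|$ is even when $f$ is real, Theorem
\ref{th:char} identifies all real data to which majorizing kernels apply.

Theorem \ref{th:test} is false for general even weights, and Theorem
\ref{th:char} is false for general $g$, even if $N_w$ is replaced by another
norm; see Propositions \ref{prop:weight} and \ref{prop:complex}. In full
generality there is still an exact variational answer. We say that $g\ge0$ is
\emph{spanning} if $\{g>0\}$ meets each half-space $\{\xi\cdot e>0\}$,
$e\ne0$, in a set of positive measure. Every even $g$ that is not a.e.\ zero
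is spanning.

\begin{definition}\label{def:balanced}
A pair $(\Xi_1,\Xi_2)$ of random vectors in $\Rn$ is \emph{balanced} if it
has a bounded, compactly supported joint density, and the densities
$p_1,p_2,p_0$ of $\Xi_1$, $\Xi_2$, $\Xi_1+\Xi_2$ satisfy
$\nu:=p_1+p_2-p_0\ge0$. For such a pair we set
\[
\mathcal E_w=H(\Xi_1\mid\Xi_1+\Xi_2)-\ev\log w(\Xi_1+\Xi_2)
\in(-\infty,\infty],
\]
where $H$ denotes conditional differential entropy.
\end{definition}

\begin{theorem}\label{th:entropy}
For every weight $w$ and every spanning $g$,
\begin{equation}\label{eq:entropy}
\log\beta_w(g)=\sup\Big\{\mathcal E_w+\int\nu\log g\Big\},
\end{equation}
where the supremum is over the balanced pairs with $\log g\in L^1(\nu)$. In
particular, $w$ admits a majorizing kernel if and only if $\mathcal E_w$ is
bounded above on the balanced pairs whose $\nu$ vanishes outside the unit
ball.
\end{theorem}

Majorizing kernels were introduced in \cite{FRG}, following the work of Le
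Jan and Sznitman \cite{LS}. Sufficient conditions for Fourier-side
domination, in terms of Herz spaces and other Banach lattices, may be found in
\cite{DPT} and in the survey \cite{LR}. For constant $w$, the integrable
solutions of \eqref{eq:main} are described by Carlen, Jauslin, Lieb and Loss
\cite{CJLL}.

The model for Theorem \ref{th:char} is the work of Maz'ya and Verbitsky
\cite{MV} and of Kalton and Verbitsky \cite{KV}, which connects trace
inequalities with the solvability of equations such as
$u=(-\Delta)^{-\theta/2}(u^2)+f$ for $u,f\ge0$. Phan and Phuc \cite{PP}
applied these ideas to the stationary Navier-Stokes equations. For power
weights, Lemma \ref{lem:square} below is a Fourier-side form of an estimate
from \cite{MV}; we prove it directly for all regular weights. The necessity
results of \cite{KV} assume positivity in physical space, which is not
available for \eqref{eq:main}. Theorem \ref{th:entropy} is an analogue of the
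Donsker-Varadhan formula \cite{DV} and of its version for finite nonnegative
tensors, due to Friedland and Gaubert \cite{FG}.

Section \ref{sec:2} explains the role of $\beta_w$ in the Navier-Stokes
problem. Section \ref{sec:3} proves the three theorems. Section \ref{sec:4}
treats the embeddings of arbitrary majorization spaces and gives the two
counterexamples.

\section{Background and motivation}\label{sec:2}

With unit viscosity and no forcing, the mild form of the Navier-Stokes
equations on $\Rn$ is
\[
u=e^{t\Delta}u_0-\mathbf B(u,u),\qquad
\mathbf B(u,v)=\int_0^te^{(t-s)\Delta}\mathbf P\nabla\cdot(u\otimes v)(s)\,ds,
\]
where $\mathbf P$ is the Leray projection. Write $\mathcal H^\theta(\Rn)$ for
the set of kernels for $|\xi|^\theta$ that are tempered distributions. Each
$h\in\mathcal H^\theta(\Rn)$ defines the \emph{majorization space}
\[
\Fh=\bigl\{f\in\mathcal S'(\Rn):\ \hat f\in L^1_{\rm loc},\
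\|f\|_\Fh=\|\hat f/h\|_\infty<\infty\bigr\}.
\]
If $0\le\theta\le1$ and $|\hat u|,|\hat v|\le h$ at all times, then
\[
|\widehat{\mathbf B(u,v)}(\xi,t)|
\le C\,\frac{1-e^{-t|\xi|^2}}{|\xi|}\,h*h(\xi)
\le CB\,t^{(1-\theta)/2}h(\xi).
\]
Picard iteration therefore converges on $[0,T]$ when
$BT^{(1-\theta)/2}\|u_0\|_\Fh$ is small. For $\theta=1$ the solution is
global. It is then also the mean of a functional of a branching process, in
which a frequency $\xi$ splits into $\Xi_1+\Xi_2$ and $\Xi_1$ has density
$h(\eta)h(\xi-\eta)/h*h(\xi)$; see \cite{FRG}, \cite{LS}.

Multiplying $h$ by a constant multiplies $B$ by the same constant. Hence the
infimum of $B\|u_0\|_\Fh$ over all kernels is $\beta_w(|\hat u_0|)$, with
$w=|\xi|^\theta$. This is the size of the datum as measured by the best
possible kernel. Other weights arise from other dissipations: if $-\Delta$ is
replaced by a multiplier with symbol $m(\xi)$, the global argument calls for
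$w=m(\xi)/|\xi|$.

The branching process also suggests Definition \ref{def:balanced}. Think of
$(\Xi_1,\Xi_2)$ as the offspring at a typical branching of a very large
finite tree. Each offspring either branches again or is a leaf, so
$p_1+p_2=p_0+\nu$, where $\nu$ is the law of a typical leaf. The proofs do
not use this interpretation.

\section{Main theorems}\label{sec:3}

We write $D(a,R)$ for the open ball with center $a$ and radius $R$, and put
$D_R=D(0,R)$ and $\tilde h(\xi)=h(-\xi)$. Half-spaces are open and have the
origin on their boundary. Convolutions of nonnegative functions take values
in $[0,\infty]$. No growth condition on $h$ is assumed in this section.

\begin{lemma}\label{lem:semigroup}
If $U\subset\Rn$ is open, meets every half-space, and satisfies
$U+U\subset U$, then $U=\Rn$.
\end{lemma}

\begin{proof}
By the separation theorem, the convex hull of $U$ contains $0$. Write
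$0=\sum t_iu_i$ with $u_i\in U$, $t_i>0$ and $\sum t_i=1$. Choose positive
rationals $t_i'$ with sum $1$, so close to the $t_i$ that the points
$u_i'=u_i-\sum_jt_j'u_j$ lie in $U$. Then $\sum t_i'u_i'=0$, and clearing
denominators gives $0\in U$. So $U$ contains a ball about $0$ and all its
positive integer multiples.
\end{proof}

The lower bound in the next lemma extends one in \cite{OO} and uses the same
truncation.

\begin{lemma}\label{lem:positive}
Let $h\ge0$ be a spanning solution of \eqref{eq:main} that is finite a.e.
Then $h$ is essentially bounded away from zero on every ball, so it is a
majorizing kernel, and $h\in L^1_{\rm loc}$. If $w$ is even, then
$\min(h,\tilde h)$ is an even kernel with the same constant $B$.
\end{lemma}

\begin{proof}
The function $h*h$ is the increasing limit of the continuous functions
$h_m*h_m$, where $h_m=\min(h,m)\ind_{D_m}$. It is therefore lower
semicontinuous, and $U=\{h*h>0\}$ is open. For a half-space $P$ we have
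$\int_Ph*h\ge(\int_Ph)^2>0$, so $U$ meets $P$. By \eqref{eq:main}, $h>0$
a.e.\ on $U$, and hence $U+U\subset U$. Thus $U=\Rn$, and $h*h$ has a
positive lower bound on each ball. Since $w$ is locally bounded,
\eqref{eq:main} gives the lower bound for $h$.

Choose $\xi_0$ with $h*h(\xi_0)<\infty$. The lower bound on $D(\xi_0,R)$
gives $c\int_{D_R}h\le h*h(\xi_0)$ with $c>0$. Finally, if $w$ is even, the
convolution square of $\min(h,\tilde h)$ is at most both $Bwh$ and
$Bw\tilde h$.
\end{proof}

\begin{remark}
When \eqref{eq:test} fails, Theorem \ref{th:test} and Lemma
\ref{lem:positive} force every a.e.\ finite nonnegative solution to vanish on
a half-space. Such solutions exist for every power $\theta>0$: with
$\xi=(\xi_1,\xi')$, take
$h=\xi_1^{\theta-1}\ind_{[\xi_1>0]}(1+|\xi'|)^{-n}$.
\end{remark}

\subsection{The integral test}
The next lemma gives necessity in both Theorem \ref{th:test} and Theorem
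\ref{th:char}. Its proof is a Fourier-side counterpart of the classical
derivation of Hardy's inequality from $|F|^2\le\operatorname{div}F$.

\begin{lemma}\label{lem:hardy}
Let $W\ge0$ be measurable, with $w(\xi-\eta)\le W(\xi)+W(\eta)$ for all
$\xi,\eta$. If $h$ is an even kernel satisfying \eqref{eq:main}, then
\[
\|h*\psi\|_2\le2B\|W\psi\|_2,\qquad\psi\ge0 .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\psi$ is bounded with compact
support. Since $h$ is even,
\[
\|h*\psi\|_2^2=\iint(h*h)(\xi-\eta)\psi(\xi)\psi(\eta)\,d\xi\,d\eta
\le B\iint(wh)(\xi-\eta)\psi(\xi)\psi(\eta)\,d\xi\,d\eta .
\]
The right side is finite because $wh\in L^1_{\rm loc}$. By the hypothesis on
$W$ and symmetry, it is at most
\[
2B\int(h*\psi)\,W\psi\le2B\|h*\psi\|_2\|W\psi\|_2 .
\]
Cancel the finite factor $\|h*\psi\|_2$.
\end{proof}

For existence we use $S_0(\xi)=(1+|\xi|)^{-n-1}$. One of $|\eta|$ and
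$|\xi-\eta|$ is always at least $|\xi|/2$, so
\begin{equation}\label{eq:S0}
S_0*S_0\le CS_0 .
\end{equation}

\begin{lemma}\label{lem:uloc}
Let $v\ge0$ satisfy $\sup_a\int_{D(a,1)}v^2<\infty$. Let $S>0$ satisfy
$S(\xi)\le AS(\eta)$ whenever $|\xi-\eta|\le1$. Then $(vS)*(vS)\le C\,S*S$.
\end{lemma}

\begin{proof}
Fix $\xi$ and put $\Phi(\eta)=S(\eta)S(\xi-\eta)$. From
$2v(\eta)v(\xi-\eta)\le v(\eta)^2+v(\xi-\eta)^2$ we get
$(vS)*(vS)(\xi)\le\int v^2\Phi$. Now insert
$\Phi(\eta)\le A^2|D_1|^{-1}\int_{D(\eta,1)}\Phi$ and change the order of
integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:test}]
Suppose that a kernel $h$ exists. By Lemma \ref{lem:positive} we may take it
even, and $h\ge c>0$ a.e.\ on $D_{2r}$, where $r=1/\lambda$. Apply Lemma
\ref{lem:hardy} with $W(\xi)=Kw(\lambda\xi)$ and
$\psi=(W^2+\varepsilon)^{-1}\ind_{D_r}$. Since $h*\psi\ge c\int\psi$ on
$D_r$, and $\|W\psi\|_2^2\le\int\psi$, we obtain
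\[
c\,|D_r|^{1/2}\int\psi\le2B\Big(\int\psi\Big)^{1/2}.
\]
So $\int\psi$ is bounded independently of $\varepsilon$, and letting
$\varepsilon\to0$ gives \eqref{eq:test}.

Conversely, assume \eqref{eq:test}, and let $Q$ be any ball of radius
$\lambda/2$. If $\xi,\eta\in Q\cap\{w<t\}$, then \eqref{eq:A} shows that
$(\xi-\eta)/\lambda\in D_1\cap\{w<2Kt\}$. Fixing $\eta$, we find
\[
|Q\cap\{w<t\}|\le\lambda^n\,|D_1\cap\{w<2Kt\}|,\qquad t>0 .
\]
Hence $\int_Qw^{-2}\le4K^2\lambda^n\int_{D_1}w^{-2}$, and Lemma
\ref{lem:uloc} applies to $v=1/w$ and $S=S_0$. By \eqref{eq:S0}, the function
$h=S_0/w$ satisfies $h*h\le CS_0=Cwh$ a.e.
\end{proof}

\subsection{Functions dominated by a kernel}
A regular weight satisfies
\begin{equation}\label{eq:quasi}
w(\xi\pm\eta)\le Kw\bigl(\tfrac12(\xi\pm\eta)\bigr)
\le K\max\{w(\xi),w(\eta)\}.
\end{equation}

\begin{lemma}\label{lem:square}
Let $w$ be regular, let $g\ge0$ be even with $N=N_w(g)<\infty$, and put
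$A=2^nK^2N^2$. Then
\begin{equation}\label{eq:mass}
\int_{w\le t}g*g\le At^2,\qquad\int_{w\le t}\frac{g*g}{w}\le2At,\qquad t>0,
\end{equation}
and
\begin{equation}\label{eq:square}
N_w\Big(\frac{g*g}{w}\Big)\le2^{n+2}K^2N^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\mu=g*g$. The set $G=\{w\le t\}\cap D_R$ is convex and symmetric. So
$\psi=\ind_{2G}$ satisfies $\psi*\psi\ge|G|$ on $G$, while $w\le Kt$ on $2G$.
Therefore
\[
|G|\int_G\mu\le\int\mu\,(\psi*\psi)=\|g*\psi\|_2^2\le N^2K^2t^2\,2^n|G| .
\]
Letting $R\to\infty$ proves the first estimate in \eqref{eq:mass}. The second
follows from $1/w=\int_w^\infty s^{-2}\,ds$, since
\[
\int_{w\le t}\frac\mu w\le\int_0^\infty A\min(s,t)^2\,\frac{ds}{s^2}=2At .
\]

To prove \eqref{eq:square}, take $\psi,\phi\ge0$ and consider
\[
I=\iint\frac{\mu(\xi-\eta)}{w(\xi-\eta)}\,\psi(\eta)\phi(\xi)\,d\eta\,d\xi .
\]
The region where $w(\xi)\le Kw(\xi-\eta)$ contributes at most
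\[
K\int(\mu*\psi)\,\frac\phi w=K\int(g*\psi)\Big(g*\frac\phi w\Big)
\le KN^2\|w\psi\|_2\|\phi\|_2 .
\]
On the complementary region $\Omega$, applying \eqref{eq:quasi} to
$\xi=\eta+(\xi-\eta)$ gives
\[
w(\xi-\eta)<w(\xi)/K\le w(\eta).
\]
By \eqref{eq:mass}, the function
\[
k(\xi,\eta)=\frac{\mu(\xi-\eta)}{w(\xi-\eta)w(\eta)}\,\ind_\Omega(\xi,\eta)
\]
therefore satisfies
\[
\int k\,d\xi\le\frac{2Aw(\eta)}{w(\eta)}=2A,\qquad
\int k\,d\eta\le\frac K{w(\xi)}\cdot\frac{2Aw(\xi)}K=2A .
\]
By Schur's test, $\Omega$ contributes at most $2A\|w\psi\|_2\|\phi\|_2$ to
$I$. Since $KN^2+2A\le2^{n+2}K^2N^2$, taking the supremum over $\phi$ gives
\eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:char}]
Let $h\ge g$ be a kernel with constant $B$. Since $g$ is even,
$\min(h,\tilde h)\ge g$. By \eqref{eq:quasi}, Lemma \ref{lem:hardy} applies
to this even kernel with $W=Kw$, and gives $N_w(g)\le2KB$.

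Conversely, let $N=N_w(g)<\infty$, and note that $N>0$. Put
$B=2^{n+4}K^2N$ and define
\[
h_0=g,\qquad h_{j+1}=g+\frac{h_j*h_j}{Bw}.
\]
These functions are even and increase with $j$. If $N_w(h_j)\le2N$, then
\eqref{eq:square} gives
\[
N_w(h_{j+1})\le N+2^{n+2}K^2(2N)^2/B=2N .
\]
By monotone convergence, $h=\lim h_j$ satisfies $N_w(h)\le2N$ and
$h=g+(h*h)/(Bw)$. Testing \eqref{eq:hardy} on indicators of balls shows that
$h\in L^1_{\rm loc}$. So $h\ge g$ is a spanning, a.e.\ finite solution of
\eqref{eq:main}, and it is a kernel by Lemma \ref{lem:positive}.
\end{proof}

The theorem gives the rate at which kernels degenerate at the threshold.

\begin{cor}
Let $w=|\xi|^\theta$ with $0\le\theta<n/2$. Then $\beta_w(\ind_{D_1})$ is
comparable to $(n-2\theta)^{-1/2}$, with constants depending only on $n$.
\end{cor}

\begin{proof}
It suffices to estimate $N_w(\ind_{D_1})$. For the lower bound, test
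\eqref{eq:hardy} on $\psi=w^{-2}\ind_{D_{1/2}}$. For the upper bound, Young's
inequality gives
\[
\|\ind_{D_1}*\psi\|_2
\le|D_1|^{1/2}\int_{D_1}\psi+|D_1|\,\|\psi\ind_{\Rn\setminus D_1}\|_2 ,
\]
and $\int_{D_1}\psi\le(\int_{D_1}w^{-2})^{1/2}\|w\psi\|_2$.
\end{proof}

\subsection{Arbitrary weights}
Fix a weight $w$, a spanning function $g$, and $B\in(0,\infty)$. Let
$L^\infty_c$ be the space of real bounded functions with compact support on
$\Rn$, modulo null sets. Let $\mathcal C$ be the convex cone of pairs
$(p,\nu)$ such that $p\ge0$ is bounded with compact support on
$\Rn\times\Rn$, $0\le\nu\in L^\infty_c$, and $\log g\in L^1(\nu)$. Denote the
marginals of $p$ by $p_1,p_2$, and put
$p_0(\xi)=\int p(\eta,\xi-\eta)\,d\eta$. Define
\begin{align*}
L(p,\nu)&=p_0+\nu-p_1-p_2\in L^\infty_c,\\
F(p,\nu)&=\iint p(\eta,\zeta)
\log\frac{p_0(\eta+\zeta)}{Bw(\eta+\zeta)\,p(\eta,\zeta)}\,d\eta\,d\zeta
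+\int\nu\log g ,
\end{align*}
where the first integrand is $0$ when $p=0$. Bounded functions with compact
support have finite entropy, and $w$ is locally bounded, so $F$ takes values
in $(-\infty,\infty]$. The function $(a,b)\mapsto a\log(b/a)$ is concave and
positively homogeneous, so $F$ is superadditive and positively homogeneous.
Put
\[
q(\rho)=\sup\{F(p,\nu):\ (p,\nu)\in\mathcal C,\ L(p,\nu)=\rho\},
\qquad\rho\in L^\infty_c,
\]
with $\sup\emptyset=-\infty$. Then $q(t\rho)=tq(\rho)$ for $t>0$, and
$q(\rho+\rho')\ge q(\rho)+q(\rho')$ whenever both terms on the right exceed
$-\infty$.

\begin{lemma}\label{lem:q}
For each $R$ there is a constant $C_R$ such that, if $0\le\rho\in L^\infty_c$
vanishes outside $D_R$ and $m=\int\rho>0$, then
\begin{equation}\label{eq:q}
q(\rho)\ge-C_Rm,\qquad q(-\rho)\ge m\log\frac m{\|\rho\|_\infty}-C_Rm .
\end{equation}
\end{lemma}

\begin{proof}
Call a bounded measurable set $A$ \emph{good} if there is $C$ such that
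$q(\rho)\ge-C\int\rho$ for all $0\le\rho\in L^\infty_c$ vanishing outside
$A$. Measurable subsets and finite unions of good sets are good. Taking
$(p,\nu)=(0,\rho)$ shows that the sets $G_j=\{1/j\le g\le j\}\cap D_j$ are
good.

If $A$ is good, then so is the bounded open set
$\{\ind_A*\ind_A>\varepsilon\}$, for each $\varepsilon>0$. Indeed, for
$\rho\ge0$ vanishing outside this set, let
\[
p(\eta,\zeta)=\frac{\rho(\eta+\zeta)\ind_A(\eta)\ind_A(\zeta)}
{\ind_A*\ind_A(\eta+\zeta)} .
\]
Then $p_0=\rho$, and $p_1,p_2$ vanish outside $A$ and have mass $\int\rho$.
Since $\rho=L(p,0)+p_1+p_2$, we get
\[
q(\rho)\ge\int\rho\log\frac{\ind_A*\ind_A}{Bw}+q(p_1+p_2)\ge-C'\int\rho .
\]
So the union $U$ of all open good sets contains $\{\ind_A*\ind_A>0\}$ for
every good $A$. Taking $A=G_j$ with $j$ large shows that $U$ meets any given
half-space. Taking for $A$ a union of two open good sets shows that
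$U+U\subset U$. By Lemma \ref{lem:semigroup}, $U=\Rn$, and by compactness
every ball is good. This is the first estimate.

For the second, let $u=|D_1|^{-1}\ind_{D_1}$ and
$p(\eta,\zeta)=\rho(\eta)u(\eta+\zeta)$. Then $p_0=mu$, $p_1=\rho$,
$p_2=\tilde\rho*u$, and
\[
F(p,0)=\int\rho\log\frac m\rho-m\int u\log(Bw)
\ge m\log\frac m{\|\rho\|_\infty}-Cm .
\]
In the special case $\rho=u$ we have $L(p,0)=-u*u$, so $q(-u*u)>-\infty$.
Also $u*u\ge2^{-n}u$, because $D(\xi/2,1/2)\subset D_1\cap D(\xi,1)$ when
$|\xi|<1$. Hence
\[
2^{-n}q(-u)\ge q(-u*u)+q(u*u-2^{-n}u)>-\infty .
\]
For general $\rho$ we have $-\rho=L(p,0)+p_2-mu$, and so
\[
q(-\rho)\ge F(p,0)+q(p_2)+m\,q(-u).
\]
The function $p_2$ has mass $m$ and vanishes outside $D_{R+1}$, so the first
estimate completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:entropy}]
Let $\Lambda$ be the supremum in \eqref{eq:entropy}. We show that a kernel
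$h\ge g$ with constant $B$ exists if and only if $\Lambda\le\log B$.

Suppose that such a kernel exists. By Lemma \ref{lem:positive},
$\varphi=\log h$ is locally integrable. Given a balanced pair, let
$p(\cdot\mid\xi)$ be the conditional density of $\Xi_1$ given
$\Xi_1+\Xi_2=\xi$. Jensen's inequality gives
\[
\int p(\eta\mid\xi)\log\frac{h(\eta)h(\xi-\eta)}{p(\eta\mid\xi)}\,d\eta
\le\log h*h(\xi)\le\log B+\log w(\xi)+\varphi(\xi).
\]
Integrating against $p_0$ yields $\mathcal E_w+\int\nu\varphi\le\log B$.
Since $\varphi\ge\log g$, we conclude that $\Lambda\le\log B$.

Now suppose that $\Lambda\le\log B$. If $L(p,\nu)=0$, then $p$ and $\nu$ have
the same mass. Either both vanish, or after normalization they come from a
balanced pair, for which $F=\mathcal E_w+\int\nu\log g-\log B\le0$. Thus
$q(0)=0$. By Lemma \ref{lem:q}, applied to positive and negative parts,
$q>-\infty$ on $L^\infty_c$. Then $q(\rho)+q(-\rho)\le q(0)$ shows that $q$
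is finite. So $-q$ is sublinear, and the Hahn-Banach theorem provides a
linear functional $\ell\ge q$ on $L^\infty_c$.

If $0\le\rho\le\ind_{D_R}$ has mass $m>0$, then \eqref{eq:q} gives
\[
-C_Rm\le q(\rho)\le\ell(\rho)\le-q(-\rho)\le C_Rm-m\log m .
\]
Both outer bounds tend to $0$ with $m$. Hence $A\mapsto\ell(\ind_A)$ is a
countably additive, absolutely continuous signed measure on each ball, with a
density $\varphi\in L^1_{\rm loc}$. Approximation by simple functions,
together with the same bounds, gives $\ell(\rho)=\int\varphi\rho$ for all
$\rho\in L^\infty_c$. We have shown that
\begin{equation}\label{eq:dual}
F(p,\nu)\le\int\varphi\,(p_0+\nu-p_1-p_2),\qquad(p,\nu)\in\mathcal C .
\end{equation}

Put $h=e^\varphi$, so that $0<h<\infty$ a.e. Taking $p=0$ and $\nu=\ind_A$
with $A\subset G_j$ in \eqref{eq:dual} gives $g\le h$ a.e. Next let
$h_j=h\ind_{D_j\cap\{|\varphi|\le j\}}$, let $A$ be a measurable subset of
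$\{h_j*h_j>\varepsilon\}$, and take $\nu=0$ and
\[
p(\eta,\zeta)=\frac{\ind_A(\eta+\zeta)\,h_j(\eta)h_j(\zeta)}
{h_j*h_j(\eta+\zeta)} .
\]
Then $p_0=\ind_A$ and
\[
F(p,0)=\int_A\log\frac{h_j*h_j}{Bw}-\int\varphi\,(p_1+p_2),
\]
so \eqref{eq:dual} reads $\int_A\log\bigl(h_j*h_j/(Bwh)\bigr)\le0$. As $A$
and $\varepsilon$ are arbitrary, $h_j*h_j\le Bwh$ a.e. Letting $j\to\infty$
gives \eqref{eq:main}, and \eqref{eq:entropy} is proved.

Finally, by Lemma \ref{lem:positive} every kernel has a multiple that
dominates $\ind_{D_1}$. So a kernel exists if and only if
$\beta_w(\ind_{D_1})<\infty$, which is the last assertion.
\end{proof}

\section{Embedding properties and the Koch-Tataru spaces}\label{sec:4}

Embeddings of $\Fh$ into the spaces of Koch and Tataru \cite{KT} are obtained
in \cite{OO} for kernels with power behavior at zero and at infinity, and for
certain product kernels. The position of a general majorization space is left
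open there. We now treat all kernels. It suffices to consider scalar
functions. We write $N_\theta$ and $\beta_\theta$ when $w=|\xi|^\theta$.

\subsection{The target spaces}
For $0<T\le\infty$ let
\[
\|f\|_{BMO_T^{-1}}^2=\sup_{x,\ 0<R^2<T}\frac1{|D_R|}
\int_0^{R^2}\!\!\int_{D(x,R)}|e^{t\Delta}f|^2\,dy\,dt .
\]
The case $T=\infty$ defines $BMO^{-1}$. The space $\overline{VMO}{}^{-1}$
consists of those $f\in BMO_1^{-1}$ whose $BMO_T^{-1}$ norm tends to $0$ with
$T$. The multiplier space $\dot X^\theta$ consists of the $f\in\mathcal S'$
for which
\[
\|f\phi\|_2\le M\,\bigl\||\xi|^\theta\hat\phi\bigr\|_2,
\qquad\phi\in\mathcal S,
\]
and its norm is the least such $M$.

We recall the standard embedding $\dot X^1\hookrightarrow BMO^{-1}$. Testing
on cutoff functions gives
$\int_{D(x,R)}|f|^2\le CR^{n-2}\|f\|_{\dot X^1}^2$ for all $x$ and $R$. By
Jensen's inequality $e^{t\Delta}f$ satisfies the same bound, and it remains
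to integrate over $0<t<R^2$.

\subsection{Embeddings of general majorization spaces}
The proof of the next lemma uses repeated squaring along doubling
frequencies, the mechanism of Montgomery-Smith's blow-up argument \cite{MS}.

\begin{lemma}\label{lem:growth}
If $h\in\mathcal H^\theta(\Rn)$ has constant $B$, then
$\int_{D_R}h\le4^\theta BR^\theta$ for all $R>0$.
\end{lemma}

\begin{proof}
Let $M(R)=\int_{D_R}h$. Then
$M(R)^2\le\int_{D_{2R}}h*h\le B(2R)^\theta M(2R)$. In terms of
$x(R)=M(R)/(4^\theta BR^\theta)$ this says that $x(R)^2\le x(2R)$, so
$x(R)^{2^j}\le x(2^jR)$. Since $h$ is nonnegative and tempered, $M$ has
polynomial growth, and $x(2^jR)$ grows at most exponentially in $j$. This
forces $x(R)\le1$.
\end{proof}

\begin{theorem}\label{th:emb}
Let $0\le\theta<n/2$, and let $h\in\mathcal H^\theta(\Rn)$ have constant $B$.
The following hold with $C=C(n,\theta)$.
\begin{enumerate}
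\item[(a)] Every $f\in\Fh$ satisfies
$\|e^{t\Delta}f\|_\infty\le CBt^{-\theta/2}\|f\|_\Fh$ for $t>0$. If
$\theta<1$, then
\[
\|f\|_{BMO_T^{-1}}\le CB\,T^{(1-\theta)/2}\|f\|_\Fh,\qquad T>0,
\]
and so $\Fh\hookrightarrow\overline{VMO}{}^{-1}$.
\item[(b)] Every real $f\in\Fh$ satisfies
$\|f\|_{\dot X^\theta}\le CB\|f\|_\Fh$. If $\theta=1$, it also satisfies
$\|f\|_{BMO^{-1}}\le CB\|f\|_\Fh$.
\end{enumerate}
Moreover, a real $f\in\mathcal S'$ with $\hat f\in L^1_{\rm loc}$ belongs to
some majorization space of exponent $\theta$ if and only if $|\hat f|$ is the
Fourier transform of an element of $\dot X^\theta$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:growth} gives $\int e^{-t|\xi|^2}h\le CBt^{-\theta/2}$, which
proves the first estimate in (a). The second follows from
$\|f\|^2_{BMO_T^{-1}}\le\int_0^T\|e^{t\Delta}f\|_\infty^2\,dt$.

If $f\in\Fh$ is real, then $g=|\hat f|$ is even and
$\beta_\theta(g)\le B\|f\|_\Fh$. Theorem \ref{th:char} gives
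$N_\theta(g)\le2^{\theta+1}B\|f\|_\Fh$. If $|\hat v|\le g$, then
$|\widehat{v\phi}|\le C\,g*|\hat\phi|$ for $\phi\in\mathcal S$, and hence
$\|v\|_{\dot X^\theta}\le CN_\theta(g)$. Taking $v=f$ proves (b). Taking
$\hat v=g$ proves necessity in the last assertion.

For sufficiency, suppose that $g=|\hat f|=\hat v$ with
$0\ne v\in\dot X^\theta$. Plancherel's theorem gives
$\|g*\psi\|_2\le C\|v\|_{\dot X^\theta}\||\xi|^\theta\psi\|_2$ for
$\psi\in C_c^\infty$. This extends to bounded, compactly supported $\psi\ge0$
by mollification and Fatou's lemma, and then to all $\psi\ge0$ by monotone
convergence. So $N_\theta(g)<\infty$, and the proof of Theorem \ref{th:char}
produces an even kernel $k\ge g$ with $N_\theta(k)<\infty$. It is tempered,
since $(\int_{D_R}k)^2\le\int_{D_{2R}}k*k=O(R^{2\theta})$ by \eqref{eq:mass}.
\end{proof}

\subsection{Further properties}
We first show that the reality of $f$ in Theorem \ref{th:emb}(b) and the
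evenness of $g$ in Theorem \ref{th:char} cannot be dropped.

\begin{prop}\label{prop:complex}
Let $n\ge3$. There are $h\in\mathcal H^1(\Rn)$ and $f\in\Fh$ such that
$f\notin BMO_T^{-1}$ for every $T>0$. Moreover, $g=\hat f$ is nonnegative and
\[
\beta_1(g)=\beta_1(\tilde g)<\infty,\qquad\beta_1(g+\tilde g)=\infty .
\]
\end{prop}

\begin{proof}
For $k\ge1$ let $b_k=k/8$ if $k\in\{1,2,4,8,\dots\}$, and $b_k=0$ otherwise.
Define
\[
a_k=b_k+\frac1k\sum_{0<j<k}a_ja_{k-j},\qquad
A_m(t)=\sum_{k\le m}a_ke^{-kt}.
\]
Comparison with an integral gives $\sum b_ke^{-kt}\le1/(4t)$, so
\[
A_{m+1}(t)\le\frac1{4t}+\int_t^\infty A_m(s)^2\,ds .
\]
By induction $A_m(t)\le1/(2t)$. Taking $t=1/R$, and using $a_k\ge b_k$, we
obtain
\begin{equation}\label{eq:ak}
R/16\le\sum_{k\le R}a_k\le eR/2,\qquad R\ge1 .
\end{equation}

Let $S(\xi)=\sum_ka_kS_0(\xi-ke_1)$, where $e_1=(1,0,\dots,0)$, and put
$R=2(1+|\xi|)$. For $k>R$ we have $|\xi-ke_1|\ge k/2$, so \eqref{eq:ak} gives
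$cR^{-n}\le S(\xi)\le CR$. By \eqref{eq:S0} and the recursion,
\begin{align*}
S*S(\xi)&\le C\sum_kka_kS_0(\xi-ke_1)
\le CRS(\xi)+C\sum_{k>R}a_kk^{-n}\\
&\le CRS(\xi)+CR^{1-n}\le C(1+|\xi|)S(\xi).
\end{align*}
Since $n\ge3$, Lemma \ref{lem:uloc} applies to $S$ and $v=(1+|\xi|)/|\xi|$.
Thus $h=vS$ satisfies $h*h\le C|\xi|h$, and $h\in\mathcal H^1(\Rn)$.

The function $g=\sum_{j\ge1}2^j\ind_{D(2^je_1,1)}$ is at most $Ch$. Define
$f\in\Fh$ by $\hat f=g$. Take $0\ne\chi\in\mathcal S$ with $\hat\chi\ge0$.
The Fourier transform of $\chi e^{t\Delta}f$ is a sum of nonnegative terms,
so for each $r>0$,
\[
\int_0^{r^2}\|\chi e^{t\Delta}f\|_2^2\,dt
\ge c\sum_{j\ge1}4^j\int_0^{r^2}e^{-8t4^j}\,dt=\infty .
\]
If $f$ were in $BMO_T^{-1}$ and $r^2<T$, then covering $\Rn$ by balls of
radius $r$ and using the decay of $\chi$ would make the left side finite.

The same computation shows that the real distribution $f+\bar f$, whose
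Fourier transform is $g+\tilde g$, is not in $BMO^{-1}$. As in the proof of
Theorem \ref{th:emb}(b), this implies $N_1(g+\tilde g)=\infty$. By Theorem
\ref{th:char}, $\beta_1(g+\tilde g)=\infty$.
\end{proof}

By Lemma \ref{lem:uloc}, uniform local square integrability of $1/w$
guarantees a kernel for every weight. The necessity of \eqref{eq:test},
however, requires some hypothesis such as \eqref{eq:A}.

\begin{prop}\label{prop:weight}
In every dimension there is an even weight that admits a majorizing kernel
and violates \eqref{eq:test}.
\end{prop}

\begin{proof}
For $j\ge1$ put $s_j=1+\sum_{i<j}s_i^2$, and let
\[
A_j=D(10^{-j}e_1,r_j)\cup D(-10^{-j}e_1,r_j),\qquad
P_j=s_j|A_j|^{-1/2}\ind_{A_j}.
\]
Choose the radii $r_j\le10^{-j-1}$ successively, so small that
\[
\|P_j\|_{3/2}\le2^{-j},\qquad\|P_j\|_1\sum_{i<j}\|P_i\|_\infty\le2^{-j}.
\]
The sets $A_j$ are disjoint. Let $w=|A_j|^{1/2}$ on $A_j$, and $w=1$
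elsewhere. Then $\int_{A_j}w^{-2}=1$ for each $j$, so \eqref{eq:test} fails.

Put $P=\sum P_j$ and $h=P+P*P+S_0$. Since $P\in L^{3/2}$ has compact support,
Young's inequality shows that its threefold and fourfold convolutions are
bounded with compact support. Together with \eqref{eq:S0} this gives
\[
h*h\le P*P+CS_0 .
\]
Outside $\bigcup A_j$ the right side is at most $Cwh$. On $A_l$, the function
$P_i*P_i$ vanishes if $i\ge l$, and is at most $\|P_i\|_2^2=s_i^2$ if $i<l$.
The terms $P_i*P_j$ with $i\ne j$ add up to at most $2$. Hence on $A_l$ we
have $h*h\le Cs_l=CwP_l\le Cwh$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FRG}
R.~N. Bhattacharya, L.~Chen, S.~Dobson, R.~B. Guenther, C.~Orum,
M.~Ossiander, E.~Thomann, and E.~C. Waymire, \emph{Majorizing kernels and
stochastic cascades with applications to incompressible Navier-Stokes
equations}, Trans. Amer. Math. Soc. \textbf{355} (2003), 5003--5040.

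\bibitem{CJLL}
E.~A. Carlen, I.~Jauslin, E.~H. Lieb, and M.~P. Loss, \emph{On the
convolution inequality $f\ge f\star f$}, arXiv:2002.04184.

\bibitem{DPT}
R.~Dascaliuc, T.~N. Pham, and E.~Thomann, \emph{On Le Jan-Sznitman's
stochastic approach to the Navier-Stokes equations}, arXiv:1910.05500.

\bibitem{DV}
M.~D. Donsker and S.~R.~S. Varadhan, \emph{On a variational formula for the
principal eigenvalue for operators with maximum principle}, Proc. Nat. Acad.
Sci. U.S.A. \textbf{72} (1975), 780--783.

\bibitem{FG}
S.~Friedland and S.~Gaubert, \emph{Spectral inequalities for nonnegative
tensors and their tropical analogues}, arXiv:1804.00204.

\bibitem{KV}
N.~J. Kalton and I.~E. Verbitsky, \emph{Nonlinear equations and weighted norm
inequalities}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3441--3497.

\bibitem{KT}
H.~Koch and D.~Tataru, \emph{Well-posedness for the Navier-Stokes equations},
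Adv. Math. \textbf{157} (2001), 22--35.

\bibitem{LS}
Y.~Le Jan and A.~S. Sznitman, \emph{Stochastic cascades and $3$-dimensional
Navier-Stokes equations}, Probab. Theory Related Fields \textbf{109} (1997),
343--366.

\bibitem{LR}
P.~G. Lemari\'e-Rieusset, \emph{Real variable methods in harmonic analysis
and Navier-Stokes equations}, arXiv:1907.03603.

\bibitem{MV}
V.~G. Maz'ya and I.~E. Verbitsky, \emph{Capacitary inequalities for
fractional integrals, with applications to partial differential equations and
Sobolev multipliers}, Ark. Mat. \textbf{33} (1995), 81--115.

\bibitem{MS}
S.~Montgomery-Smith, \emph{Finite time blow up for a Navier-Stokes like
equation}, Proc. Amer. Math. Soc. \textbf{129} (2001), 3025--3029.

\bibitem{OO}
C.~Orum and M.~Ossiander, \emph{Exponent bounds for a convolution inequality
in Euclidean space with applications to the Navier-Stokes equations},
arXiv:1201.6433.

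\bibitem{PP}
T.~V. Phan and N.~C. Phuc, \emph{Stationary Navier-Stokes equations with
critically singular external forces: existence and stability results},
arXiv:1111.2787.

\end{thebibliography}

\end{document}
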